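\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\bz}{\mathbf z}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}#1{:}}
\allowdisplaybreaks

\begin{document}

\title[Non relativistic limit in infinite volume]{The non relativistic limit of the 2d stochastic damped Klein-Gordon equation in infinite volume, and its exact error}
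\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We consider the renormalized two-dimensional Klein-Gordon equation with space-time white noise, complex damping and a defocusing polynomial nonlinearity of any degree. As the speed of light $1/\e$ tends to infinity, we prove convergence to the stochastic complex Ginzburg-Landau equation on the whole plane, and on tori uniformly in their size. The data are either Gibbsian or deterministic with uniformly locally finite energy. The convergence is almost sure along the continuous parameter, and for Gibbs data it also holds in every $L^p$. The error in $C_tH^{-s}_\loc$ has exact order $\e^s$ for $0<s<1$ and $\e\sqrt{|\log\e|}$ for $s\ge1$. Away from the initial time we compute the leading constant.

\section{Introduction}

A relativistic Bose field in contact with a heat bath can be modelled by a complex Klein-Gordon equation with damping and white noise \cite{KC}. When the speed of light $1/\e$ is large, the second time derivative should be negligible, leaving the stochastic Gross-Pitaevskii, or complex Ginzburg-Landau, equation. These models describe bulk matter. One therefore wants an approximation which does not deteriorate with the size of the sample, and one wants to know its error.

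In two dimensions both equations require renormalization. Fukuizumi, Hoshino and Inui \cite[Theorem 3]{FHI} justified the limit on a fixed torus, for Gibbs-almost every datum, along the sequence $\e=1/j$. For the real equation on a fixed torus with deterministic data, Zine \cite{Zi} obtained almost sure convergence along the continuous parameter. Czernik, Liu and Liu \cite{CLL} treated the $O(N)$ model in the same setting. None of these theorems gives a rate. In the non singular theory, which goes back to Cerrai and Freidlin \cite{CF}, Br\'ehier and Lei \cite{BL} obtained rates for globally Lipschitz nonlinearities. On the plane, the real parabolic equation was solved by Mourrat and Weber \cite{MW}, and the real hyperbolic Gibbs dynamics was constructed by Oh, Tolomeo, Wang and Zheng \cite{OTWZ}. We know of no previous result connecting the two dynamics there.

We prove the limit on the plane, with estimates uniform over all tori, and we find the exact asymptotics of the error. The main obstacle is the following. The solution on a unit ball depends on a region of radius about $1/\e$, in which the stochastic terms reach powers of $|\log\e|$. Gronwall's inequality then amplifies errors by $\exp(|\log\e|^C)$, which destroys any algebraic rate. For the same reason it yields no moment bounds, even on a fixed torus. Monotonicity of the nonlinearity does not help for general complex damping.

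We show that the logarithm of the amplification in fact has superexponential tails (Proposition \ref{prop:key}). By Gaussian isoperimetry, outside an event of probability $e^{-r}$ the noise is a typical noise plus a force $h$ with $\|h\|_{L^2}^2\lesssim r$. If the nonlinearity has degree $2n+1$, the dissipation of the limit equation bounds $\iint|U|^{4n+2}$ linearly in $\|h\|_{L^2}^2$, where $U$ is the regular part of the solution. The amplification involves only $\iint|U|^{4n}$.

Several ingredients are borrowed. We use the Da Prato-Debussche decomposition \cite{DPD,GKO}, the $\e$-uniform energy estimate of \cite{FHI}, and Kolmogorov's criterion in $(\e,t)$ as in \cite{Zi}. The use of isoperimetry to integrate a Jacobian is due to Cass, Litterer and Lyons \cite{CaLL}; see \cite{As} for a short time application to $\Phi^4_3$. Our a priori estimate uses the splitting of Gubinelli and Hofmanov\'a \cite{GH} and a self-improving bound in the spirit of Moinat and Weber \cite{MoW}. Earlier pathwise global results for the complex equation, on compact domains and under restrictions on the degree or the dispersion, are in \cite{Tr,Ma,RZ}. We control Gibbs measures through the parabolic equation as in \cite{OTWZ}, and we iterate over neighbouring cells as in \cite{LLL}.

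\section{Main results}

Fix $\alpha\in\C$ with $\alpha_1:=\re\alpha>0$, an integer $n\ge1$, and
\[
F(z)=\sum_{k=0}^n\gamma_k|z|^{2k}z,\qquad \gamma_k\in\R,\quad\gamma_n>0 .
\]
For $L\in\{1,2,\dots,\infty\}$ let $\T_L^2=(\R/2\pi L\Z)^2$, with $\T_\infty^2=\R^2$. Put $A=1-\Delta$ and $\cL_\e=\e^2\partial_t^2+2\alpha\partial_t+A$. For $\e\in[0,1]$ we study
\begin{equation}\label{eq:main}
\cL_\e\Psi_\e+\wick{F(\Psi_\e)}=2\sqrt{\alpha_1}\,\partial_tW,\qquad
(\Psi_\e,\e\partial_t\Psi_\e)|_{t=0}=(\psi,\phi)
\end{equation}
on $\T_L^2$. The second initial condition is dropped when $\e=0$. The real and imaginary parts of $W$ are independent cylindrical Wiener processes on $L^2(\T_L^2;\R)$.

We use the following conventions.
\begin{itemize}
\item Distributions on $\T_L^2$ are viewed as periodic distributions on $\R^2$, and function spaces are over $\R^2$ unless indicated. We set $\|f\|_{H^s}=\|A^{s/2}f\|_{L^2}$, $\cC^s=B^s_{\infty,\infty}$ and $C_T\cX=C([0,T];\cX)$, and similarly for $L_T^p\cX$ and $C_T^\nu\cX$. We fix $\delta=1/(8n+4)$ and $\sigma=1-\delta$. The ball $\{|x|<R\}$ is $B(R)$.
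\item $0\le\chi\in C_c^\infty((-2\pi,2\pi)^2)$ is such that the functions $\chi_j=\chi(\cdot-2\pi j)$, $j\in\Z^2$, sum to $1$. With $|j|$ the maximum norm,
\[
\|f\|_{\cX,j}=\|\chi_jf\|_\cX,\qquad \|f\|_{\cX,j*}=\max_{|i-j|\le1}\|f\|_{\cX,i}.
\]
We call $f$ \emph{slowly growing} in $\cX$ if $\|f\|_{\cX,j}=O(\jb j^\eta)$ for every $\eta>0$.
\item Constants never depend on $L$, $\e$ or the cell $j$. They may depend on $T$, $F$, the exponents involved, and the bound in (B) below. They depend locally uniformly on $\alpha\in\{\re\alpha>0\}$.
\item $X\prec a$ means $\|X\|_{L^p(\Omega)}\le C_pa$ for all $p<\infty$. If $\|f\|_{\cX,j}\prec1$ for all $j$, then $\sup_j\jb j^{-\eta}\|f\|_{\cX,j}\prec1$ for every $\eta>0$, so $f$ is a.s.\ slowly growing.
\item $P_N$, $N\ge1$, is convolution with $N^2\varphi(N\cdot)$, where $\varphi\in C_c^\infty(B(1))$ has integral $1$. The complex Hermite polynomials are defined by
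\[
e^{\bar tz+t\bar z-C|t|^2}=\sum_{a,b\ge0}\frac{\bar t^at^b}{a!\,b!}H_{a,b}(z;C).
\]
\end{itemize}

Let $\mu_L$ be the law of the free field $A^{-1/2}W(1)$. For $L<\infty$ the Gibbs measure is
\[
\rho_L(d\psi)\propto\exp\Big(-\sum_{k=0}^n\frac{\gamma_k}{2k+2}\int_{\T_L^2}\wick{|\psi|^{2k+2}}\,dx\Big)\mu_L(d\psi).
\]
We shall see that these measures are tight on $H^{-1}_\loc$. We let $\rho_\infty$ be any of their limit points as $L\to\infty$. We treat two kinds of data.
\begin{itemize}
\item[(A)] $\psi$ has law $\rho_L$, $\phi$ has the law of $W(1)$, and $\psi,\phi,W$ are independent.
\item[(B)] $\psi,\phi$ are deterministic functions on $\T_L^2$, and $\sup_j(\|\psi\|_{H^1,j}+\|\phi\|_{L^2,j})<\infty$.
\end{itemize}
Put $\iota=1$ in case (A) and $\iota=0$ in case (B). Let $\Psi_\e^{\rm lin}$ and $Z_\e$ solve \eqref{eq:main} without the nonlinearity, with data $(\psi,\phi)$ and $\iota(z,\phi)$ respectively. Here $z$ has law $\mu_L$ and is independent of $(\phi,W)$. With $C_N=\E|P_NZ_\e(t,x)|^2$ we define, along dyadic $N$,
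\begin{equation}\label{eq:ren}
\wick{F(\Psi)}=\lim_{N\to\infty}F_N(P_N\Psi),\qquad F_N=\sum_k\gamma_kH_{k+1,k}(\,\cdot\,;C_N).
\end{equation}
In case (A), $C_N$ depends only on $N$ and $L$, as in \cite{FHI}. In case (B) it also depends on $(\e,t)$, as in \cite{Zi}.

A \emph{solution on $[0,T]\times O$}, for $O\subset\R^2$ open, is a distribution $\Psi_\e=\Psi_\e^{\rm lin}+\Psi_\e^{\rm nl}$ such that $\Psi_\e^{\rm nl}\in C_TH^\sigma_\loc(O)$ is a weak solution of $\cL_\e\Psi_\e^{\rm nl}=-\wick{F(\Psi_\e)}$ with zero data. For $\e=0$ we take $O=\R^2$ and require $\Psi_0^{\rm nl}$ to be slowly growing in $C_TH^\sigma$. A \emph{global} solution is a solution on $[0,T]\times\R^2$ for every $T$.

\begin{prop}\label{prop:wp}
Assume {\rm(A)} or {\rm(B)}. Almost surely, \eqref{eq:main} with $\e=0$ has a unique global solution $\Psi_0$, and for every $\e\in(0,1]$ two solutions on $[0,T]\times B(R)$ agree on $\{|x|<R-t/\e\}$. In case {\rm(A)}, for each $\e\in[0,1]$ there is a.s.\ a global solution, and it is a stationary process.
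\end{prop}

To state the main theorem, fix a nonzero real $\zeta\in C_c^\infty(\R^2)$. Let $q_s$ be the norm of the operator $f\mapsto\zeta f$ from $L^2(\T_L^2)$ to $H^{-s}(\R^2)$. Define $r_s(\e)$ and $c_s>0$ by
\[
\begin{array}{lll}
r_s(\e)=\e^s,&\displaystyle c_s^2=\frac{\re\,(8\alpha_1\alpha)^{-s}}{\sin\pi s}\|\zeta\|_{L^2}^2,&\quad 0<s<1,\\[3mm]
r_s(\e)=\e\sqrt{|\log\e|},\quad&\displaystyle c_s^2=\frac1{|\alpha|^2}\Big(q_s^2+\mathbf 1_{\{s=1\}}\frac{\|\zeta\|_{L^2}^2}{4\pi}\Big),&\quad s\ge1 .
\end{array}
\]
In the estimates involving $\zeta$, we take $\e\le1/2$ so small that $\operatorname{supp}\zeta\subset B(\e^{-2}-T/\e)$. Then any solution on $[0,T]\times B(\e^{-2})$ gives the same $\zeta\Psi_\e$.

\begin{thm}\label{thm:main}
Let $1\le L\le\infty$, $T>0$, $s>0$, $1\le p<\infty$, and assume {\rm(A)} or {\rm(B)}.
\begin{enumerate}
\item There are events $\Omega_\e$, with $\prob(\Omega_\e^c)\le C_m\e^m$ for every $m$, on which \eqref{eq:main} has a solution $\Psi_\e$ on $[0,T]\times B(\e^{-2})$. Almost surely, $\Omega_\e$ occurs for all sufficiently small $\e>0$.
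\item With $C$ independent of $L$,
\[
\big\|\mathbf 1_{\Omega_\e}\zeta(\Psi_\e-\Psi_0)\big\|_{L^p(\Omega;C_TH^{-s})}\le Cr_s(\e),\qquad
\limsup_{\e\to0}\frac{\|\zeta(\Psi_\e-\Psi_0)\|_{C_TH^{-s}}}{r_s(\e)}\le C\quad\text{a.s.}
\]
\item For every $T_0\in(0,T)$, almost surely and in $L^p(\Omega)$,
\[
\lim_{\e\to0}\frac{\mathbf 1_{\Omega_\e}}{r_s(\e)}\sup_{T_0\le t\le T}\|\zeta(\Psi_\e-\Psi_0)(t)\|_{H^{-s}}=c_s .
\]
\end{enumerate}
In case {\rm(A)} the $L^p$ statements hold for the global solutions, without $\mathbf 1_{\Omega_\e}$.
\end{thm}

By (3), the rate in (2) is optimal for every $s>0$. The constant $c_s$ depends neither on $F$ nor on the data. The reason is that the nonlinear part converges faster, even in positive regularity.

\begin{thm}\label{thm:nl}
Under the same assumptions, with $C$ independent of $L$,
\[
\big\|\mathbf 1_{\Omega_\e}\zeta(\Psi_\e^{\rm nl}-\Psi_0^{\rm nl})\big\|_{L^p(\Omega;C_TH^\sigma)}\le C\e .
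\]
In case {\rm(A)} the indicator can be omitted.
\end{thm}

\begin{rem}\rm
If $L<\infty$ and $\e$ is small, the region of uniqueness contains several periods, so $\Psi_\e$ determines a solution on the torus. Since $\rho_L$ and $\mu_L$ are equivalent, the case $L=1$, $F(z)=|z|^{2n}z$ contains the convergence of \cite[Theorem 3]{FHI}, without the restrictions $\e=1/j$ and $\im\alpha\neq0$. As $\gamma_0$ is arbitrary, the symmetry breaking potential of the physical model is also allowed.
\end{rem}

\begin{rem}\rm
On the plane, existence for all small $\e$ simultaneously is asserted only on $B(\e^{-2})$, which is much larger than the domain of dependence of any fixed compact set. We do not treat deterministic data below the energy space, which \cite{Zi} allows on the torus, or free field data on the plane.
\end{rem}

Section \ref{sec:lin} contains the linear estimates. Sections \ref{sec:GL} and \ref{sec:Gibbs} prove Proposition \ref{prop:wp}. The tail bound for the linearized equation is in Section \ref{sec:key}, and both theorems are proved in Section \ref{sec:NRL}. Standard tools are stated in Appendix \ref{app}.

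\section{Linear equation}\label{sec:lin}

\subsection{Deterministic estimates}
Write $\omega=\jb\xi$ for the symbol of $A^{1/2}$. Define Fourier multipliers $M_\e(t,\omega)$ and $K_\e(t,\omega)$ by
\[
\partial_tM_\e=-\omega^2K_\e,\qquad \e^2\partial_tK_\e=M_\e-2\alpha K_\e,\qquad M_\e(0)=1,\quad \e K_\e(0)=0 .
\]
In particular $M_0=2\alpha K_0=e^{-t\omega^2/2\alpha}$. The solution of $\cL_\e X=f$ with data $(u,v)$ is
\[
X=M_\e u+\e K_\e v+I_\e f,\qquad I_\e f(t)=\int_0^tK_\e(t-t')f(t')\,dt'.
\]

\begin{prop}\label{prop:kernel}
There is $c>0$ such that, if $0<\e\omega\le1$,
\begin{align*}
|M_\e-M_0|+|\e\partial_\e M_\e|&\lesssim(\e\omega)^2e^{-c\omega^2t},\\
|K_\e-K_0|+|\e\partial_\e K_\e|&\lesssim(\e\omega)^2e^{-c\omega^2t}+e^{-ct/\e^2},
\end{align*}
and, if $\e\omega\ge1$,
\[
|M_\e|+\e\omega|K_\e|+\omega^{-1}|\partial_\e M_\e|+|\e\partial_\e K_\e|\lesssim e^{-ct/\e^2}.
\]
\end{prop}

\begin{proof}
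Put $\tau=t/\e^2$, $x=\e\omega$ and $\lambda_\pm=-\alpha\pm\sqrt{\alpha^2-x^2}$. Then $\e\partial_\e=x\partial_x-2\tau\partial_\tau$, and
\begin{equation}\label{eq:MK}
M_\e=\frac{\lambda_+e^{\lambda_-\tau}-\lambda_-e^{\lambda_+\tau}}{\lambda_+-\lambda_-},\qquad
K_\e=\frac{e^{\lambda_+\tau}-e^{\lambda_-\tau}}{\lambda_+-\lambda_-}.
\end{equation}
For small $x$ the roots are analytic in $x^2$, with $\lambda_+=-x^2/2\alpha+O(x^4)$ and $\lambda_-=-2\alpha+O(x^2)$. Hence $\e\partial_\e(\lambda_+\tau)=O(x^4\tau)$ and $\e\partial_\e(\lambda_-\tau)=O(\tau)$. The bounds follow from \eqref{eq:MK} and $ye^{-2cy}\lesssim e^{-cy}$. For large $x$ the two roots are $-\alpha\pm ix+O(1/x)$, with bounded derivatives, and we again use \eqref{eq:MK}.

It remains to consider $x$ in a compact subset of $(0,\infty)$, where the roots may coincide. No root of $\lambda^2+2\alpha\lambda+x^2$ is purely imaginary: for $\lambda=iy$, the imaginary part of the equation gives $y=0$, and then $x=0$. By continuity both roots have negative real part. So the solution of the $2\times2$ system for $(M_\e,K_\e)$ decays exponentially in $\tau$, uniformly on the compact set. The same holds for its $\tau$-derivative and, by Duhamel's formula, for its $x$-derivative.
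\end{proof}

With Lebesgue norms taken in $t\in\R_+$, Proposition \ref{prop:kernel} gives
\begin{gather}
|M_\e|+\jb{\e\omega}|K_\e|+\omega\|K_\e\|_{L^2}\lesssim1,\label{eq:k1}\\
\omega^{-1}|M_\e-M_0|+\|M_\e-M_0\|_{L^2}+\|K_\e-K_0\|_{L^2}+\omega\|K_\e-K_0\|_{L^1}\lesssim\e,\label{eq:k2}\\
\omega^{1-\kappa}|K_\e-K_0|\lesssim\e\big(\e^{-2}e^{-ct/\e^2}+t^{-1+\kappa/2}\big),\qquad0<\kappa<1.\notag
\end{gather}
By Plancherel's theorem and Young's inequality in time, for every $s\in\R$,
\begin{gather}
\|(M_\e u+\e K_\e v+I_\e f)(t)\|_{H^{s+1}}^2\lesssim\|u\|_{H^{s+1}}^2+\|v\|_{H^s}^2+\int_0^t\|f\|_{H^s}^2\,dt',\label{eq:E1}\\
\begin{aligned}
&\|(M_\e-M_0)u+\e K_\e v+(I_\e-I_0)f\|_{C_TH^s\cap L_T^2H^{s+1}}\\
&\hspace{35mm}\lesssim\e\big(\|u\|_{H^{s+1}}+\|v\|_{H^s}+\|f\|_{L^2_TH^s}\big),
\end{aligned}\label{eq:E2}\\
\|(I_\e-I_0)f\|_{C_TH^{s+1-\kappa}}\lesssim\e\|f\|_{L_T^\infty H^s}.\label{eq:E3}
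\end{gather}
Estimate \eqref{eq:E1} is the energy estimate of \cite{FHI}, now uniform across $\im\alpha=0$. We also use the parabolic smoothing $I_0:L_T^\infty H^s\to C_TH^{s+2-\kappa}$.

These operators act, with the same gain of regularity, on distributions whose local norms grow polynomially, and they preserve polynomial growth. Indeed, they propagate at speed $1/\e$ if $\e>0$, and have Gaussian kernels if $\e=0$. To obtain uniform local bounds we use
\begin{equation}\label{eq:comm}
\cL_\e(\chi_jX)=\chi_j\cL_\e X+[A,\chi_j]X,\qquad\|[A,\chi_j]X\|_{H^{s-1}}\lesssim\|X\|_{H^s,j*}.
\end{equation}

\begin{lem}\label{lem:loc}
Let $\cX=C_TH^s$ or $L_T^2H^s$. Suppose that $\|X\|_{\cX,j}$ grows at most polynomially and that $\chi_jX=b_j+I_\e[A,\chi_j]X$ for all $j$. Then $\|X\|_{\cX,j}\lesssim\sum_ie^{-|i-j|}\|b_i\|_\cX$.
\end{lem}

\begin{proof}
By \eqref{eq:E1} and \eqref{eq:comm}, Lemma \ref{lem:iter} applies with $e_j=2\|b_j\|_\cX^2$ and constant $\lambda_j$. Take $y_j(t)=\|X(t)\|_{H^s,j}^2$ in the first case, and its time integral in the second.
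\end{proof}

\begin{lem}\label{lem:free}
Let $\|u\|_{H^{s+1},j}+\|v\|_{H^s,j}\prec1$ and $S_\e=M_\e u+\e K_\e v$. Then
\[
\sup_{0\le\e\le1}\|S_\e\|_{C_TH^{s+1},j}+\sup_{0<\e\le1}\e^{-1}\|S_\e-S_0\|_{C_TH^s\cap L^2_TH^{s+1},j}\prec1 .
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:loc} first to $S_\e$, using \eqref{eq:E1}. Then apply it to $S_\e-S_0$, using \eqref{eq:E2} and
$b_j=(M_\e-M_0)\chi_ju+\e K_\e\chi_jv+(I_\e-I_0)[A,\chi_j]S_0$.
\end{proof}

\subsection{Wick polynomials}
Let $d\xi_L$ be $L^{-2}$ times counting measure on $L^{-1}\Z^2$, or Lebesgue measure if $L=\infty$. Set
\[
\bz_\e(t,\omega)=\big(\iota\omega^{-1}M_\e(t),\ \iota\e K_\e(t),\ 2\sqrt{\alpha_1}K_\e(t-\cdot)\mathbf 1_{[0,t]}\big)\in\C^2\oplus L^2(\R_+).
\]
Then
\[
\E\big[Z_\e(t,x)\overline{Z_{\e'}(t',x')}\big]=\frac1{2\pi^2}\int e^{i\xi\cdot(x-x')}\jb{\bz_\e(t),\bz_{\e'}(t')}\,d\xi_L .
\]
We claim that
\begin{equation}\label{eq:z1}
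|\bz_\e(t)|\le\omega^{-1},\qquad|\bz_\e(t)-\bz_{\e'}(t')|\lesssim|\e-\e'|+|t-t'|^{1/2}.
\end{equation}
It suffices to treat $\iota=1$. Differentiating in $t$ shows that $|\bz_\e(t)|^2=\omega^{-2}$, and Proposition \ref{prop:kernel} gives $|\partial_\e\bz_\e|\lesssim1$. The linear flow preserves the law of $(z,\phi)$, whose components are independent. Hence
$|\bz_\e(t+h)-\bz_\e(t)|^2=2\omega^{-2}\re(1-M_\e(h))=2\re\int_0^hK_\e\lesssim h$.
This proves \eqref{eq:z1}.

Averaging in time gains a further factor $\omega^{-1}$. By \eqref{eq:k1} and \eqref{eq:k2},
$|\int_0^Tg(\bz_\e-\bz_0)dt|\lesssim\e\omega^{-1}\|g\|_{L^2}$.
Interpolating with \eqref{eq:z1}, we get for $\e,\e'\le\e_*$ and $\theta\in[0,1]$
\begin{equation}\label{eq:z2}
\Big|\int_0^Tg(t)\otimes(\bz_\e-\bz_{\e'})(t)\,dt\Big|\lesssim\omega^{-1+\theta}\e_*^{1-\theta}|\e-\e'|^\theta\|g\|_{L^2}.
\end{equation}
Expanding in an orthonormal basis shows that $g$ may take values in a Hilbert space.

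\begin{prop}\label{prop:wick}
Let $a+b\le2n+1$ and $0<\kappa<1/2$. There are $\theta>0$ and a random field $\bZ_\e(t)=\wick{Z_\e^a\overline Z{}_\e^b}(t)$ such that, with $\mathcal P=[0,1]\times[0,T]$ the set of parameters $(\e,t)$,
\begin{gather}
\|H_{a,b}(P_NZ;C_N)-\bZ\|_{C(\mathcal P;\cC^{-\kappa}),j}\prec N^{-\theta},\qquad
\|\bZ\|_{C^\theta(\mathcal P;\cC^{-\kappa}),j}\prec1,\label{eq:w1}\\
\sup_{\e\le\e_*}\Big\|\int_0^\cdot(\bZ_\e-\bZ_0)\,dt\Big\|_{C_T^{1/2-\kappa}H^{-\kappa},j}\prec\e_*\qquad(0<\e_*\le1).\label{eq:w2}
\end{gather}
\end{prop}

\begin{proof}
Let $d=a+b\ge1$. The Wick product is a $d$-fold Wiener integral. Its kernel is $e^{ix\cdot\sum\pm\xi_l}$ times the tensor product of the vectors $\bz_\e(t,\jb{\xi_l})$, of which $b$ are conjugated. Suppose that a field $X$ has a kernel of this type, with the tensor replaced by one of norm at most $a_0\prod_l\jb{\xi_l}^{-1+\theta}$, where $d\theta$ is small compared with $\kappa$. Symmetrization does not increase the norm, so its Littlewood-Paley blocks satisfy
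\[
\E|\Delta_mX(x)|^2\lesssim a_0^2\int_{|\sum\pm\xi_l|\lesssim2^m}\prod_l\jb{\xi_l}^{-2+2\theta}\,d\xi_L^{\otimes d}\lesssim a_0^22^{2d\theta m}.
\]
Hypercontractivity and Besov embedding give $\|X\|_{\cC^{-\kappa/2},j}\prec a_0$.

We apply this to differences, telescoping the tensor product. By \eqref{eq:z1}, an increment in $(\e,t)$ has $a_0\lesssim(|\e-\e'|+|t-t'|^{1/2})^\theta$. Removing $P_N$ has $a_0\lesssim N^{-\theta}$. A mixed difference is bounded by the geometric mean of the two. Kolmogorov's criterion gives \eqref{eq:w1}, with a smaller $\theta$.

For $X=\int_{t'}^t(\bZ_\e-\bZ_{\e'})$ use \eqref{eq:z2}, where $g$ is $\mathbf 1_{[t',t]}$ times the other $d-1$ factors. This gives
$a_0\lesssim\e_*(|\e-\e'|/\e_*)^\theta|t-t'|^{1/2}$.
Kolmogorov's criterion in $t$, and then in $\e/\e_*\in[0,1]$, gives \eqref{eq:w2}.
\end{proof}

By the binomial formula for $H_{a,b}$ and \eqref{eq:P2}, almost surely the limit \eqref{eq:ren} exists for all $\e$ and all $\Psi=Z_\e+U$ with $U\in C_TH^\sigma_\loc$. It equals
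\begin{equation}\label{eq:N}
\cN(\Xi_\e,U):=\gamma_n|U|^{2n}U+\sum_{a+b\le2n}\Xi_\e^{a,b}U^a\overline U{}^b .
\end{equation}
The $\Xi_\e^{a,b}$ are fixed linear combinations of Wick products of $Z_\e$, including the constant $1$.

\section{The Ginzburg-Landau equation}\label{sec:GL}

The next estimate is local in space, independent of the initial value, and linear in $\|h\|_{L^2}^2$. Put $\kappa_0=1/(16n(4n+2))$.

\begin{prop}\label{prop:apriori}
Let $T\ge0$ and $J=[-1,T]$. Let $U$ be slowly growing in $C(J;H^\sigma)$ and solve $\cL_0U+\cN(\Xi,U)=h$. Assume that
\[
\mathsf b_j=1+\sum_i\jb{i-j}^{-3}\|\Xi\|_{L^\infty(J;\cC^{-\kappa_0}),i},\qquad
\mathsf h_j=\sum_i\jb{i-j}^{-3}\|h\|_{L^2(J;L^2),i}^2
\]
are finite. Then, with a constant bounded for bounded $T$,
\[
\|U\|_{C_TH^1,j}^2+\int_0^T\|U\|_{L^{4n+2},j}^{4n+2}\,dt\lesssim\mathsf b_j^{8n+6}+\mathsf h_j .
\]
\end{prop}

\begin{proof}
\emph{Step 1: an energy inequality.}
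Let $\varrho=e^{-\jb{x-2\pi j}}$. Suppose that
\begin{equation}\label{eq:V}
2\alpha\partial_tV+G=f,\qquad G=-\Delta V+\gamma_n|V|^{2n}V,
\end{equation}
where $V$ is locally in $L_t^2H^2\cap H_t^1L^2$, with polynomially growing norms. Set
\[
\mathcal E=\int\varrho\Big(\frac12|\nabla V|^2+\frac{\gamma_n}{2n+2}|V|^{2n+2}\Big),\qquad
\mathcal D=\int\varrho\big(|\Delta V|^2+|V|^{4n+2}\big).
\]
Since $|\nabla\varrho|\le\varrho$ and $\re(1/\alpha)>0$,
\[
\mathcal E'=\re\int(\varrho G-\nabla\varrho\cdot\nabla V)\overline{\partial_tV}
\le-c\int\varrho|G|^2+C\int\varrho(|f|^2+|\nabla V|^2).
\]
Expand $|G|^2$ and integrate the cross term by parts. As $\re(\nabla\overline V\cdot\nabla(|V|^{2n}V))\ge0$, we get $\int\varrho|G|^2\ge c\mathcal D-C\int\varrho|\nabla V|^2$. Another integration by parts gives $\int\varrho|\nabla V|^2\lesssim\int\varrho(|V||\Delta V|+|V|^2)$. By H\"older's inequality,
$\mathcal E\lesssim(1+\mathcal D)^{(n+1)/(2n+1)}\le(1+\mathcal D)^{2/3}$. Therefore
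\begin{equation}\label{eq:en}
\mathcal E'+c(\mathcal D+\mathcal E^{3/2})\le C+C\int\varrho|f|^2 .
\end{equation}

\emph{Step 2: splitting the coefficients.}
Let $\tau(t)=\min(1,t+1)$, $m=6(4n+3)$ and
\[
\Theta=\sup_{j\in\Z^2,\,t\in J}\tau(t)^m\jb j^{-m}\big(1+\|U(t)\|_{H^\sigma,j}^2\big)\in[1,\infty).
\]
Fix $j$ and $t>-1$. Put $\tau=\tau(t)$, $J'=[t-\tau/2,T]$ and $\Theta'=\Theta\tau^{-m}\jb j^m$. On $J'$ we have $1+\|U\|_{H^\sigma,i}^2\lesssim\Theta'\jb{i-j}^m$. Choose $N=(\mathsf b_j\Theta'^{\,n})^8$, and let $Y$ solve
\[
\cL_0Y=-\sum_{a+b\le2n}(\Xi^{a,b}-P_N\Xi^{a,b})U^a\overline U{}^b\quad\text{on }J',\qquad Y(t-\tau/2)=0 .
\]
We have $\|\Xi-P_N\Xi\|_{\cC^{-1/4},i}\lesssim N^{-1/8}\mathsf b_j\jb{i-j}^3$. By \eqref{eq:P2} and the choice of $N$, the right hand side has $H^{-1/3}$ norm $\lesssim\jb{i-j}^C$ in cell $i$. Parabolic smoothing and Lemma \ref{lem:loc} give
\begin{equation}\label{eq:Y}
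\|Y\|_{C(J';H^{3/2}),i}\lesssim\jb{i-j}^C .
\end{equation}
The same bound holds in $L^\infty$. Thus $V=U-Y$ solves \eqref{eq:V} with
\[
|f|\lesssim|h|+N^{\kappa_0}\mathsf b_j\jb{x-2\pi j}^C(1+|V|)^{2n}.
\]
Since $H^\sigma\subset L^{4n+2}$, $\cL_0V$ is locally square integrable. Interior parabolic regularity then justifies Step 1 for times larger than $t-\tau/2$. By Young's inequality, the contribution of $|V|^{4n}$ to \eqref{eq:en} is absorbed by $\mathcal D$, at the cost of $C(N^{\kappa_0}\mathsf b_j)^{4n+2}\le C\mathsf b_j^{4n+3}\Theta'^{\,1/2}$. Hence
\[
\mathcal E'+c(\mathcal D+\mathcal E^{3/2})\le g:=C\mathsf b_j^{4n+3}\Theta'^{\,1/2}+C\int\varrho|h|^2 .
\]
The function $y=\mathcal E-\int_{t-\tau/2}^\cdot g$ satisfies $y'\le-cy_+^{3/2}$, so $y\lesssim\tau^{-2}$ on $[t,T]$. Integrating the inequality and using \eqref{eq:Y}, we obtain
\begin{equation}\label{eq:step}
\sup_{[t,T]}\|U\|_{H^1,j}^2+\int_t^T\|U\|_{L^{4n+2},j}^{4n+2}\lesssim\tau^{-2}+\mathsf b_j^{4n+3}\Theta'^{\,1/2}+\mathsf h_j .
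\end{equation}

\emph{Step 3: conclusion.}
Multiply \eqref{eq:step} by $\tau^m\jb j^{-m}$, and use $\mathsf b_j\lesssim\jb j^3\mathsf b_0$ and $\mathsf h_j\lesssim\jb j^3\mathsf h_0$. This gives $\Theta\lesssim\mathsf b_0^{4n+3}\Theta^{1/2}+\mathsf h_0$, hence $\Theta\lesssim\mathsf b_0^{8n+6}+\mathsf h_0$. Now \eqref{eq:step} with $j=0$ and $t=0$ is the claim for the cell $0$. The other cells follow by translation.
\end{proof}

Suppose that $U$ is given only for $t\ge0$, with $U(0)=u$ slowly growing in $H^1$. We extend it to $t\in[-1,0]$ by $U(t)=\sum_j\tilde\chi_je^{tA}(\chi_ju)$, where $\tilde\chi_j=\sum_{|i-j|\le1}\chi_i$. On $[-1,0]$ the equation then holds with $\Xi=0$ and a force satisfying
\begin{equation}\label{eq:ext}
\|h\|_{L^2([-1,0];L^2),j}\lesssim\big(1+\max_{|i-j|\le2}\|u\|_{H^1,i}\big)^{2n+1}.
\end{equation}
So Proposition \ref{prop:apriori} also applies to the initial value problem.

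\begin{lem}\label{lem:GL}
Let $u$ be slowly growing in $H^1$, and let $\Xi$ be slowly growing in $C_T\cC^{-\kappa}$ for every $\kappa>0$. Then $\cL_0U+\cN(\Xi,U)=0$, $U(0)=u$, has a unique solution which is slowly growing in $C_TH^\sigma$. If the local norms of $u$ and $\Xi$ are $\prec1$, then $\|U\|_{C_TH^1,j}\prec1$.
\end{lem}

\begin{proof}
Let $w$ be the difference of two solutions. By \eqref{eq:E1}, \eqref{eq:comm} and \eqref{eq:P2}, the functions $y_j=\|w\|_{H^\sigma,j}^2$ satisfy the hypothesis of Lemma \ref{lem:iter} with $e_j=0$ and $\lambda_j=O(\jb j^{1/2})$. Hence $w=0$.

For existence, multiply $u$ and $\Xi$ by $\sum_{|j|\le R}\chi_j$ and periodize with period $2\pi(2R+4)$. The resulting data are slowly growing uniformly in $R$. By \eqref{eq:E1} and \eqref{eq:P2}, the periodic problem is locally solvable in $H^\sigma$ by contraction. By Proposition \ref{prop:apriori} and \eqref{eq:ext}, its solution exists up to time $T$ and is slowly growing in $C_TH^1$, uniformly in $R$. The equation bounds its time derivative in $H^{-1}_\loc$. By compactness and uniqueness, these solutions converge in $C_TH^\sigma_\loc$ to the required solution. The last assertion follows again from Proposition \ref{prop:apriori} and \eqref{eq:ext}.
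\end{proof}

\section{Gibbs dynamics in arbitrary volume}\label{sec:Gibbs}

\begin{prop}\label{prop:Gibbs}
In case {\rm(A)} one can couple $\psi$ and $z$, independently of $(\phi,W)$, so that $\|\psi-z\|_{H^1,j}\prec1$. For each $\e\in[0,1]$ there is a stationary global solution, and $\|\Psi_\e-Z_\e\|_{C_TH^\sigma,j}\prec1$.
\end{prop}

\begin{proof}
\emph{Step 1: a fixed torus.}
For $F(z)=|z|^{2n}z$ and $L=1$, existence and stationarity are proved in \cite{FHI} for $\e>0$, $\im\alpha\ne0$, and in \cite{Tr} for $\e=0$. We recall the argument of \cite{FHI}, in its corrected form, since \eqref{eq:E1} makes it valid in all our cases. In this step only, constants may depend on $L<\infty$.

Replace the nonlinearity by $\Pi_NF_N(\Pi_N\cdot)$, where $\Pi_N$ is the sharp Fourier projection and $C_N$ is the corresponding variance. The proof of \eqref{eq:w1} applies to this cut-off and gives the same limits. The truncated equation is a finite dimensional Langevin system with coercive potential, together with free high modes. Its solution $\Psi^N$ is global. It preserves the truncated Gibbs measure $\rho_{L,N}$, tensored with white noise if $\e>0$; the terms containing $\im\alpha$ form a divergence free vector field which conserves the energy. By Nelson's estimate, $d\rho_{L,N}/d\mu_L\to d\rho_L/d\mu_L>0$ in every $L^p(\mu_L)$, $p<\infty$.

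Invariance and the Cauchy-Schwarz inequality bound $\E_{\rho_{L,N}}\|F_N(\Pi_N\Psi^N)\|^2_{L_T^2H^{-\delta}(\T_L^2)}$ uniformly in $N$. By \eqref{eq:E1}, the same is true of $\E_{\rho_{L,N}}\|\Psi^N-\Psi_\e^{\rm lin}\|_{C_TH^\sigma(\T_L^2)}^2$. The contraction argument gives a maximal solution $\Psi_\e^{\rm nl}$ in $H^\sigma(\T_L^2)$. Before its blow-up time it is the limit of $\Psi^N-\Psi_\e^{\rm lin}$. Fatou's lemma therefore excludes blow-up. Stationarity passes to the limit because $\rho_{L,N}\to\rho_L$ in total variation.

\emph{Step 2: the coupling.}
Let $L<\infty$. Take the stationary solution $\Psi_0$ of Step 1. Let $Z_0$ be the stationary linear solution driven by the same noise, with an independent initial value. On the time interval $[1,2]$, $U=\Psi_0-Z_0$ is periodic, continuous in $H^\sigma_\loc$, and solves $\cL_0U+\cN(\Xi_0,U)=0$. Propositions \ref{prop:apriori} and \ref{prop:wick} give $\|U(2)\|_{H^1,j}\prec1$, uniformly in $L$. The law of $(\Psi_0(2),Z_0(2))$ is the required coupling. In particular $(\rho_L)$ is tight on $H^{-1}_\loc$.

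\emph{Step 3: uniform bounds.}
Let $L<\infty$, $u=\psi-z$ and $U_\e=\Psi_\e-Z_\e=M_\e u-I_\e\wick{F(\Psi_\e)}$. By \eqref{eq:N} and \eqref{eq:P2}, $\|\wick{F(\psi)}\|_{H^{-\delta/2},j}\prec1$. The nonlinearity \eqref{eq:ren} is a measurable function of $\Psi_\e(t)$, so stationarity gives $\|\wick{F(\Psi_\e)}\|_{L_T^2H^{-\delta/2},j}\prec1$. Lemma \ref{lem:loc}, \eqref{eq:E1} and the identity $(\e^2\partial_t+2\alpha)\partial_tU_\e=-AU_\e-\wick{F(\Psi_\e)}$ yield
\begin{equation}\label{eq:tight}
\|U_\e\|_{C_TH^{1-\delta/2},j}+\|\partial_tU_\e\|_{L_T^2H^{-2},j}\prec1 .
\end{equation}

\emph{Step 4: the plane.}
Take a sequence $L\to\infty$ along which $\rho_L\to\rho_\infty$ and $(z,u)$ converges in law in $H^{-1}_\loc\times H^\sigma_\loc$. By Fatou's lemma the limit is a coupling of the required kind. Fix $\e$. By \eqref{eq:w1} and \eqref{eq:tight}, the variables $(z,u,\phi,W,Z_\e,\Xi_\e,U_\e)$ converge jointly in law along a subsequence. Here $\Xi_\e$ converges in $C_T\cC^{-\delta/2}_\loc$ and $U_\e$ in $C_TH^\sigma_\loc$, for all $T$.

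The Gaussian fields tend to their planar counterparts, because their covariances do. So does $\Xi_\e$: by \eqref{eq:w1} it is approximated uniformly in $L$ by polynomials of $P_NZ_\e$, and $C_N$ converges for fixed $N$. Since $\cN$ is continuous, the limit solves the equation. Stationarity and the moment bounds pass to the limit. By the uniqueness proved next, the solution is a measurable function of $(\psi,\phi,W)$, so it is defined on the original probability space.
\end{proof}

From now on we put $(u,v)=(\psi-z,0)$ in case (A) and $(u,v)=(\psi,\phi)$ in case (B). In both cases
\[
\Psi_\e^{\rm lin}=Z_\e+S_\e,\qquad S_\e=M_\e u+\e K_\e v,\qquad\|u\|_{H^1,j}+\|v\|_{L^2,j}\prec1 .
\]

\begin{proof}[Proof of Proposition \ref{prop:wp}]
For $\e=0$, Lemmas \ref{lem:free} and \ref{lem:GL} give existence and uniqueness, together with
\begin{equation}\label{eq:U0}
\Psi_0=Z_0+U_0,\qquad\|U_0\|_{C_TH^1,j}\prec1 .
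\end{equation}
Let $\e>0$, and let $w$ be the difference of two solutions on $B(R)$. Take $\vartheta\in C_c^\infty(B(R))$ equal to $1$ on $B(R')$. By \eqref{eq:N} and \eqref{eq:P2},
$\vartheta w=I_\e([A,\vartheta]w-\mathcal V\vartheta w)$,
where $\mathcal V(t):H^\sigma\to H^{\sigma-1}$ is uniformly bounded, real linear, and does not enlarge supports. The Neumann series of this equation converges by \eqref{eq:E1}. By finite speed of propagation, each term vanishes on $\{|x|<R'-t/\e\}$. Let $R'\to R$. The last assertion is contained in Proposition \ref{prop:Gibbs}.
\end{proof}

\section{The linearized equation}\label{sec:key}

Let $\Lambda_j(t)$ be the norm of the real linear map
\[
f\longmapsto\chi_j\,D_U\cN(\Xi_0(t),U_0(t))f,\qquad H^\sigma\to H^{\sigma-1}.
\]
This map is the limit of $\chi_jDF_N(P_N\Psi_0(t))$. Hence it depends only on $\Psi_0(t)$, and not on the way we decompose it. By \eqref{eq:U0} and \eqref{eq:P2}, $\sup_{t\le T}\Lambda_j\prec1$. Its time integral is much better behaved.

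\begin{prop}\label{prop:key}
Let $\beta=\frac{4n+1}{4n+2}$. There is $C$ such that, for all $j$ and all integers $r\ge1$,
\[
\prob\Big(\int_0^T\max_{|i-j|\le r}\Lambda_i(t)^2\,dt>Cr^\beta\Big)\le e^{-r}.
\]
\end{prop}

\begin{proof}
By translation we take $j=0$. In case (B) let $J=J_0=[0,T]$. In case (A) let $J=[0,T+1]$ and $J_0=[1,T+1]$. By stationarity in case (A), it suffices to estimate the integral over $J_0$.

Fix a small $\eta\le\min(\kappa_0,\delta/4)$. Constants in exponents below depend only on $n$. Call a path $Z'\in C(J;H^{-1}_\loc)$ \emph{good} if the polynomials $H_{a,b}(P_NZ';C_N)$, $a+b\le2n+1$, converge in $C(J;\cC^{-\eta}_\loc)$ along dyadic $N$, and the resulting coefficients satisfy
\[
\|\Xi'\|_{C(J;\cC^{-\eta}),i}\le C_\eta\jb i^\eta\quad\text{for all }i .
\]
By \eqref{eq:w1}, $Z_0$ is good with probability at least $3/4$ if $C_\eta$ is large. The Cameron-Martin space of $Z_0$ is the image of $H^1(\T_L^2)\times L^2(J\times\T_L^2)$ under $(g,h)\mapsto\iota M_0g+2\sqrt{\alpha_1}I_0h$. By Borell's inequality, with probability at least $1-e^{-r}$ we can write
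\[
Z_0=Z'+\iota M_0g+I_0h,\qquad Z'\text{ good},\qquad\|g\|_{H^1(\T_L^2)}^2+\|h\|_{L^2(J\times\T_L^2)}^2\lesssim r .
\]
We argue pathwise on this event. The function $U'=\Psi_0-Z'$ is slowly growing in $C(J;H^1)$. Expanding \eqref{eq:ren} around $Z'$ gives
\[
\cL_0U'+\cN(\Xi',U')=h .
\]
Apply Proposition \ref{prop:apriori}, after a time shift in case (A), and using \eqref{eq:ext} in case (B). For $|i|\le r+1$ we get
\[
\|U'\|_{C(J_0;H^1),i}^2+\int_{J_0}\|U'\|_{L^{4n+2},i}^{4n+2}\lesssim r^{C\eta}+\mathsf h_i,\qquad
\mathsf h_i=\sum_l\jb{l-i}^{-3}\|h\|_{L^2(J;L^2),l}^2 .
\]
The sum of the $\mathsf h_i$ over one period, or over $\Z^2$ if $L=\infty$, is $\lesssim r$. For cells with $\mathsf h_i\le1$ we use $H^1\subset L^{4n+2}$. Over the other cells, counted once modulo the period, we bound the maximum by the sum. For small $\eta$ this gives
\begin{equation}\label{eq:diss}
\int_{J_0}\max_{|i|\le r+1}\|U'\|_{L^{4n+2},i}^{4n+2}\,dt\lesssim r^{1+C\eta},\qquad
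\max_{|i|\le r+1}\|U'\|_{C(J_0;H^1),i}\lesssim r .
\end{equation}

Now compute $\Lambda_i$, $|i|\le r$, from $D_U\cN(\Xi',U')$. Its coefficients are sums of monomials in $U',\overline{U'}$ of degree at most $2n$, multiplied by constants or by components of $\Xi'$. With $N=r^{4(2n+1)/\delta}$,
\[
\|\Xi'-P_N\Xi'\|_{\cC^{-\delta/2},i}\lesssim r^{-2n},\qquad\|P_N\Xi'\|_{L^\infty,i}\lesssim r^{C\eta}.
\]
By \eqref{eq:P2} and \eqref{eq:diss}, the terms containing $\Xi'-P_N\Xi'$ contribute $O(1)$ to $\Lambda_i$. For the others we use $L^2\cdot H^\sigma\subset H^{\sigma-1}$, which is a case of \eqref{eq:P1}. Therefore
$\Lambda_i^2\lesssim r^{C\eta}(1+\|U'\|_{L^{4n+2},i*}^{4n})$.
H\"older's inequality and \eqref{eq:diss} give
\[
\int_{J_0}\max_{|i|\le r}\Lambda_i^2\,dt\lesssim r^{\frac{4n}{4n+2}+C\eta}.
\]
It remains to choose $\eta$ small.
\end{proof}

\section{Non relativistic limit}\label{sec:NRL}

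\subsection{An approximate solution}
Define
\[
f_\e=\cN(\Xi_\e,U_0),\qquad R_\e=I_0f_0-I_\e f_\e,\qquad E_\e=S_\e-S_0+R_\e .
\]
Since $U_0=S_0-I_0f_0$, we have
\begin{equation}\label{eq:approx}
U_0+E_\e=S_\e-I_\e f_\e .
\end{equation}

\begin{lem}\label{lem:approx}
For $0<\e_*\le1$,
\[
\sup_{\e\le\e_*}\big(\|R_\e\|_{C_TH^\sigma,j}+\|E_\e\|_{L_T^2H^\sigma,j}\big)\prec\e_*,\qquad
\sup_{\e\le\e_*}\|E_\e\|_{C_TH^\sigma,j}\prec\e_*^\delta .
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:free} with $s=0$ and interpolation, it suffices to treat $R_\e$. We apply Lemma \ref{lem:loc} with
\[
b_j=-(I_\e-I_0)\big([A,\chi_j]I_0f_0+\chi_jf_\e\big)-I_0\chi_j(f_\e-f_0).
\]
By \eqref{eq:w1}, \eqref{eq:U0} and \eqref{eq:P2}, $\sup_\e\|f_\e\|_{C_TH^{-\kappa},j}\prec1$ for every $\kappa>0$. Also $\|I_0f_0\|_{C_TH^1,j}\prec1$. So \eqref{eq:E3} gives the required bound for the first term.

For the second term we use averaging in time. Fix $\kappa>0$ with $(12n+3)\kappa<\delta$, and let $1/q=1/2+2\kappa$. Write
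\[
\chi_iU_0=M_0\chi_iu+I_0\big([A,\chi_i]U_0-\chi_if_0\big).
\]
The first term has bounded variation in $H^{1-6\kappa}$, since its time derivative has norm $\lesssim t^{-1+3\kappa}\|u\|_{H^1,i}$. The second lies in
$C_TH^{2-2\kappa}\cap C_T^1H^{-2\kappa}\subset C_T^{1/q}H^{1-6\kappa}$.
By \eqref{eq:P1}, every monomial of degree at most $2n$ in $\tilde\chi_jU_0$ and its conjugate, localized to the support of $\chi_j$, thus has supremum and $q$-variation $\prec1$ in $H^{1-12n\kappa}$.

Now $\chi_j(f_\e-f_0)$ is a sum of such monomials multiplied by $\chi_j(\Xi_\e-\Xi_0)$. Since $1/q+(1/2-\kappa)>1$, the Young-Lo\`eve inequality, \eqref{eq:P1} and \eqref{eq:w2} give
\[
\sup_{\e\le\e_*}\Big\|\int_0^\cdot\chi_j(f_\e-f_0)\,dt\Big\|_{C_T^{1/2-\kappa}H^{-(12n+1)\kappa}}\prec\e_* .
\]
Lemma \ref{lem:heat} concludes the proof, because $\sigma<1-(12n+3)\kappa$.
\end{proof}

\subsection{Construction of the solution}

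\begin{prop}\label{prop:corr}
Let $0<\e_*\le1$. There are an event $\Omega(\e_*)$, with $\prob(\Omega(\e_*)^c)\le C_m\e_*^m$ for all $m$, and random variables $X_j\prec\e_*^2$ with the following property. On $\Omega(\e_*)$, for every $\e\in[\e_*/2,\e_*]$, equation \eqref{eq:main} has a solution on $[0,T]\times B(\e^{-2})$ of the form
\[
\Psi_\e=Z_\e+U_0+E_\e+w_\e,\qquad\|w_\e\|_{C_TH^\sigma,j}^2\le X_j\quad\text{for all }j .
\]
\end{prop}

\begin{proof}
Let $R=\lceil\e_*^{-2}\rceil$ and $\vartheta=\sum_{|j|\le R}\chi_j$, so that $\vartheta=1$ on $B(\e^{-2})$. Consider the equation
\begin{equation}\label{eq:w}
w=-I_\e\,\vartheta\big(\cN(\Xi_\e,U_0+E_\e+w)-\cN(\Xi_\e,U_0)\big).
\end{equation}
By \eqref{eq:approx}, a solution $w$ gives a solution $\Psi_\e$ on $B(\e^{-2})$. By \eqref{eq:E1} and \eqref{eq:P2}, \eqref{eq:w} has a local solution in $H^\sigma(\R^2)$. It continues as long as $\max_{|j|\le R+2}\|w\|_{H^\sigma,j}$ stays bounded.

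Let $d_j=\sup_{\e\le\e_*}\|\Xi_\e-\Xi_0\|_{C_T\cC^{-\delta/2},j}$, so that $d_j\prec\e_*^\theta$ by \eqref{eq:w1}. Expand the polynomial $\cN$ and use \eqref{eq:P2}. We find random variables $G_j\prec1$ such that, if $\|f\|_{H^\sigma,j*}\le2$,
\begin{equation}\label{eq:taylor}
\|\cN(\Xi_\e,U_0+f)-\cN(\Xi_\e,U_0)\|_{H^{\sigma-1},j}
\lesssim\big(\Lambda_j+G_j(d_j+\|f\|_{H^\sigma,j*})\big)\|f\|_{H^\sigma,j*}.
\end{equation}
For a large constant $C$ set
\[
\lambda_j=C(1+\Lambda_j^2),\qquad
e_j=\sup_{\e\le\e_*}\int_0^T\lambda_j\|E_\e\|_{H^\sigma,j*}^2\,dt,\qquad
X_j=\sum_{m\ge0}\frac{\Gamma_{j,m}^m}{m!}\max_{|i-j|\le m}e_i ,
\]
where $\Gamma_{j,m}=\int_0^T\max_{|i-j|\le m}\lambda_i\,dt$. Lemma \ref{lem:approx} gives $e_j\prec\e_*^2$. Proposition \ref{prop:key}, used for all $r\ge m$, gives $\|\Gamma_{j,m}\|_{L^q(\Omega)}\lesssim(m+q)^\beta$ uniformly in $q\ge1$. It also gives $\Gamma_{j,m}=o(m)$ almost surely. Since $\beta<1$,
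\[
\|X_j\|_{L^p(\Omega)}\le C_p\,\e_*^2\sum_{m\ge0}\frac{(C_pm^\beta)^m}{m!}(1+m)^2\le C_p'\,\e_*^2 .
\]

Let $\Omega(\e_*)$ be the event that, for all $|j|\le R+2$,
\[
G_j(d_j+\e_*^{\delta/2})\le1,\qquad\sup_{\e\le\e_*}\|E_\e\|_{C_TH^\sigma,j}\le\e_*^{\delta/2},\qquad X_j<\e_*^\delta .
\]
There are $O(\e_*^{-4})$ conditions. By Markov's inequality, each fails with probability $O(\e_*^m)$ for every $m$.

On this event, consider a time interval $[0,T']$, $T'\le T$, on which $y_j:=\|w\|_{H^\sigma,j}^2\le\e_*^\delta$ for all $|j|\le R+2$. Since $\chi_j\vartheta=0$ for $|j|>R+1$, \eqref{eq:E1}, \eqref{eq:comm} and \eqref{eq:taylor} give, for every $j\in\Z^2$,
\[
y_j(t)\le e_j+\int_0^t\lambda_j\max_{|i-j|\le1}y_i\,dt' .
\]
By Lemma \ref{lem:iter}, $y_j\le X_j$ on $[0,T']$. This strictly improves the assumed bound. By continuity, $w$ exists on $[0,T]$ and satisfies $y_j\le X_j$ there.
\end{proof}

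\subsection{The Gaussian part}
We repeatedly use the following consequence of the Borel-Cantelli lemma. If $\mathcal R(\e_*)\prec\e_*$, then along a geometric sequence $\e_*\to0$,
\begin{equation}\label{eq:BC}
\mathcal R(\e_*)=o\big(\e_*\sqrt{|\log\e_*|}\big)\quad\text{a.s.}
\end{equation}

\begin{prop}\label{prop:gauss}
Assertions {\rm(2)} and {\rm(3)} of Theorem \ref{thm:main} hold, without indicators, for $D_\e=\zeta(Z_\e-Z_0)$ in place of $\zeta(\Psi_\e-\Psi_0)$.
\end{prop}

\begin{proof}
Norms and scalar products without index are those of $H^{-s}$.

\emph{Step 1: the second moment.} We have
\[
\mathfrak m_\e(t)^2:=\E\|D_\e(t)\|^2=\frac1{2\pi^2}\int\|\zeta e^{i\xi\cdot x}\|^2\,|\bz_\e(t)-\bz_0(t)|^2\,d\xi_L .
\]
The function $\omega^{2s}\|\zeta e^{i\xi\cdot x}\|^2$ is bounded and tends to $\|\zeta\|_{L^2}^2$ as $|\xi|\to\infty$. By \eqref{eq:z1}, $|\bz_\e-\bz_0|\lesssim\min(\e,\omega^{-1})$. Hence $\mathfrak m_\e\lesssim r_s(\e)$ on $[0,T]$.

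Letting $t\to\infty$ in the identity $|\bz_\e(t)|=\omega^{-1}$ for $\iota=1$ gives $4\alpha_1\|K_\e\|_{L^2}^2=\omega^{-2}$. The Laplace transform of $K_\e$ is $(\e^2y^2+2\alpha y+\omega^2)^{-1}$. Evaluating it at $y=\omega^2/2\bar\alpha$ gives $\int K_\e\overline{K_0}$, and we find
\begin{equation}\label{eq:exact}
4\alpha_1\|K_\e-K_0\|_{L^2}^2=2\e^2\re\frac1{\e^2\omega^2+8\alpha_1\alpha}.
\end{equation}
By Proposition \ref{prop:kernel}, for $t\ge T_0$ the quantity $|\bz_\e(t)-\bz_0(t)|^2$ differs from \eqref{eq:exact} by $O(\e^2\omega^{-2})$. This changes $\mathfrak m_\e^2$ by $O(\e^2)$. For $s<1$, rescaling $\xi$ by $\e$ therefore gives, uniformly on $[T_0,T]$,
\[
\frac{\mathfrak m_\e^2}{\e^{2s}}\longrightarrow\frac{\|\zeta\|_{L^2}^2}\pi\re\int_0^\infty\frac{2x^{1-2s}}{x^2+8\alpha_1\alpha}\,dx=c_s^2 .
\]
For $s\ge1$ the same formula gives, again uniformly on $[T_0,T]$,
\begin{equation}\label{eq:mean}
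\frac{\mathfrak m_\e^2}{\e^2|\log\e|}\longrightarrow\mathbf 1_{\{s=1\}}\frac{\|\zeta\|_{L^2}^2}{4\pi|\alpha|^2}.
\end{equation}

\emph{Step 2: concentration.}
Let $Q:L^2(\T_L^2)\to H^{-s}$ be multiplication by $\zeta$. It is compact, and $\|Q\|=q_s\lesssim1$. By \eqref{eq:z1}, $\E|\jb{D_\e(t),e}|^2\lesssim\e^2\|Q^*e\|_{L^2(\T_L^2)}^2$. Let $\Pi$ be an orthogonal projection of finite rank in $H^{-s}$, so that $\E\|\Pi D_\e\|^2\lesssim_\Pi\e^2$.

Apply Gaussian concentration to $\|(1-\Pi)D_\e(t)\|$ at the points of a grid of mesh $\e_*^{1/\theta}$ in $[0,\e_*]\times[0,T]$. Between grid points use the H\"older bound \eqref{eq:w1}. This gives
\begin{equation}\label{eq:conc}
\sup_{\e\le\e_*,\,t\le T}\big|\|(1-\Pi)D_\e(t)\|-\mathfrak m_\e(t)\big|
\le C\|(1-\Pi)Q\|\,\e_*\sqrt{|\log\e_*|}+\mathcal R_\Pi(\e_*),
\end{equation}
where $C$ is independent of $\Pi$ and $\mathcal R_\Pi(\e_*)\prec\e_*$. With $\Pi=0$, Step 1 and \eqref{eq:BC} prove (2) for all $s$. They also prove the almost sure limit in (3) for $s<1$.

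\emph{Step 3: one-dimensional projections.}
Let $e$ be a Schwartz function, and put $\varsigma=\|Q^*e\|_{L^2(\T_L^2)}/2|\alpha|$. We claim that almost surely
\begin{equation}\label{eq:scalar}
\lim_{\e\to0}\frac{\sup_{T_0\le t\le T}|\re\jb{D_\e(t),e}|}{\e\sqrt{|\log\e|}}=2\varsigma .
\end{equation}
We may assume $\varsigma>0$. By Lemma \ref{lem:free} with regularity index $-2$, the initial data $\iota(z,\phi)$ contribute $O(\e)$ almost surely. Let $x_\e(t)$ be the remaining part of $\re\jb{D_\e(t),e}$, which is a Wiener integral.

For fixed $\omega$ and $\tau$, \eqref{eq:MK} gives $(K_\e-K_0)(\e^2\tau)\to-e^{-2\alpha\tau}/2\alpha$. By \eqref{eq:exact}, \eqref{eq:k2} and dominated convergence, $x_\e(t)$ has variance at most $(1+o(1))\varsigma^2\e^2$, uniformly in $t$. For $t\ge T_0$, the noise in $[t-\e^2|\log\e|,t]$ alone contributes $(1+o(1))\varsigma^2\e^2$. Fix $\eta\in(0,1)$.

For the upper bound, consider a cell $[0,\e_*]\times[t,t+\e_*^2]$. By \eqref{eq:z1} and Dudley's bound, the expected supremum of $|x|$ over it is $O(\e_*)$. By concentration, this supremum exceeds $2(1+\eta)\varsigma\e_*\sqrt{|\log\e_*|}$ with probability at most $\e_*^{2+\eta}$, if $\e_*$ is small. There are $O(\e_*^{-2})$ cells. Apply the Borel-Cantelli lemma along $\e_*=(1+\eta)^{-k}$, and let $\eta\to0$.

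For the lower bound, take times in $[T_0,T]$ spaced by $\e^2|\log\e|$. Condition on the noise up to one of them. At the next one, $|x_\e|$ exceeds $2(1-\eta)\varsigma\e\sqrt{|\log\e|}$ with probability at least $\e^{2-\eta}$, whatever the conditional mean. So the probability that this happens at none of these times is at most $\exp(-\e^{-\eta/2})$, for small $\e$. A union bound over a grid of mesh $\e_*^{1/\theta}$ in $[\e_*/2,\e_*]$, together with \eqref{eq:w1} and \eqref{eq:BC}, gives the lower bound for all small $\e$. This proves \eqref{eq:scalar}.

\emph{Step 4: the case $s\ge1$.}
Since $Q$ is compact, we can choose $\Pi$ with range in the Schwartz class and with $\|(1-\Pi)Q\|$ arbitrarily small. Apply \eqref{eq:scalar} on finer and finer finite nets of the unit sphere of this range. We get
\[
\frac{\sup_{T_0\le t\le T}\|\Pi D_\e(t)\|}{r_s(\e)}\longrightarrow\frac{\|\Pi Q\|}{|\alpha|}\quad\text{a.s.}
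\]
Combine this with \eqref{eq:mean}, \eqref{eq:conc} and $\|D_\e\|^2=\|\Pi D_\e\|^2+\|(1-\Pi)D_\e\|^2$. Letting $\|(1-\Pi)Q\|\to0$ gives the almost sure limit $c_s$. For every $s$, convergence in $L^p$ follows from the moment bounds in (2).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:nl}]
For $\e\in(2^{-k-1},2^{-k}]$ put $\Omega_\e=\Omega(2^{-k})$. Proposition \ref{prop:corr} and the Borel-Cantelli lemma give Theorem \ref{thm:main}\,(1). On $\Omega_\e$,
\[
\Psi_\e^{\rm nl}-\Psi_0^{\rm nl}=R_\e+w_\e,\qquad
\Psi_\e-\Psi_0=(Z_\e-Z_0)+(S_\e-S_0)+R_\e+w_\e .
\]
The first identity, Lemma \ref{lem:approx} and Proposition \ref{prop:corr} give Theorem \ref{thm:nl}. Using also Lemma \ref{lem:free}, we have on $\Omega(\e_*)$
\[
\sup_{\e_*/2\le\e\le\e_*}\|\zeta(\Psi_\e-\Psi_0)-D_\e\|_{C_TL^2}\le\mathcal R(\e_*),\qquad\mathcal R(\e_*)\prec\e_* .
\]
This is $o(r_s(\e_*))$ in every $L^p$, and almost surely by \eqref{eq:BC}. So (2) and (3) follow from Proposition \ref{prop:gauss}.

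In case (A), the global solution agrees with the one just constructed on $\operatorname{supp}\zeta$, by Proposition \ref{prop:wp}. Its local norms are $\prec1$ by Propositions \ref{prop:wick} and \ref{prop:Gibbs}. By the Cauchy-Schwarz inequality, the event $\Omega_\e^c$ contributes $O(\e^m)$, for every $m$, to each of the $L^p$ norms.
\end{proof}

\appendix
\section{Elementary results}\label{app}

We use the product laws on $\R^2$ from \cite[Chapter 2]{BCD}. First,
\begin{equation}\label{eq:P1}
\|fg\|_{H^{s_1+s_2-1}}\lesssim\|f\|_{H^{s_1}}\|g\|_{H^{s_2}},\qquad s_1,s_2<1,\quad s_1+s_2>0 .
\end{equation}
Second, $\cC^{-\kappa}\cdot H^{3/4}\subset H^{-\kappa'}$ for $0<\kappa<\min(\kappa',3/4)$. Since $(2n+1)\delta=1/4$, for such $\kappa,\kappa'$ and $0\le d\le2n+1$ we obtain
\begin{equation}\label{eq:P2}
\|\Xi f_1\cdots f_d\|_{H^{-\kappa'},j}\lesssim\|\Xi\|_{\cC^{-\kappa},j}\prod_{l=1}^d\|f_l\|_{H^\sigma,j*}.
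\end{equation}

The Young-Lo\`eve inequality \cite{Y} states that, for a bounded bilinear product of Banach spaces and $1/q+\nu>1$,
\[
\Big\|\int_{t'}^tf\,dg\Big\|\lesssim\big(\|f\|_{L^\infty}+\|f\|_{q\text{-var}}\big)\|g\|_{C^\nu}|t-t'|^\nu .
\]

We use Borell's inequality \cite{Bo} in the following form. Let $\mathcal B$ be the Cameron-Martin unit ball of a centred Gaussian measure on a separable Fr\'echet space. If a measurable set $\mathcal G$ has measure greater than $1/2$, then $\mathcal G+\sqrt{2r}\,\mathcal B$ contains a compact set of measure at least $1-e^{-r}$. By Gaussian concentration we mean its standard consequence: the supremum of a bounded separable centred Gaussian process with variances at most $\varsigma^2$ deviates from its mean by more than $\varsigma\sqrt{2r}$ with probability at most $2e^{-r}$.

\begin{lem}\label{lem:iter}
Let $e_j\ge0$ and $0\le\lambda_j\in L^1(0,T)$. Let $y_j\ge0$ be continuous, with $\sup_ty_j$ of polynomial growth in $j\in\Z^2$. Suppose that for every $j$
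\[
y_j(t)\le e_j+\int_0^t\lambda_j\max_{|i-j|\le1}y_i\,dt',\qquad
\Gamma_{j,m}:=\int_0^T\max_{|i-j|\le m}\lambda_i\,dt=o(m).
\]
Then $\displaystyle\sup_ty_j\le\sum_{m\ge0}\frac{\Gamma_{j,m}^m}{m!}\max_{|i-j|\le m}e_i$.
\end{lem}

\begin{proof}
Insert the inequality into itself repeatedly. The $m$-fold time ordered integral of the $\lambda$'s is at most $\Gamma_{j,m}^m/m!$. The remainder after $m$ steps is at most $(e\Gamma_{j,m}/m)^m$ times a polynomial in $m$, and so tends to zero.
\end{proof}

\begin{lem}\label{lem:heat}
Let $0<\nu<1$, $s_0\le s<s_0+2\nu$ and $g\in C_TH^{s_0}$. Then $\|I_0g\|_{C_TH^s}\lesssim\|\int_0^\cdot g\|_{C_T^\nu H^{s_0}}$.
\end{lem}

\begin{proof}
Integration by parts gives
\[
I_0g(t)=K_0(t)\int_0^tg-\int_0^t(\partial_tK_0)(t-t')\Big(\int_{t'}^tg\Big)dt'.
\]
Now use $\|\partial_t^lK_0(t)\|_{H^{s_0}\to H^s}\lesssim t^{-l-(s-s_0)/2}$ for $l=0,1$.
\end{proof}

\begin{thebibliography}{99}
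\bibitem{As} O. J. Assaad, \emph{Small-time Wasserstein action for KPZ and $\Phi^4_3$}, arXiv:2610.38785.
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{Bo} C. Borell, \emph{The Brunn-Minkowski inequality in Gauss space}, Invent. Math. 30 (1975).
\bibitem{BL} C.-E. Br\'ehier and Z. Lei, \emph{Strong and weak rates of convergence in the Smoluchowski-Kramers approximation for stochastic partial differential equations}, arXiv:2604.14752.
\bibitem{CaLL} T. Cass, C. Litterer and T. Lyons, \emph{Integrability and tail estimates for Gaussian rough differential equations}, Ann. Probab. 41 (2013).
\bibitem{CF} S. Cerrai and M. Freidlin, \emph{On the Smoluchowski-Kramers approximation for a system with an infinite number of degrees of freedom}, Probab. Theory Related Fields 135 (2006).
\bibitem{CLL} A. Czernik, R. Liu and S. Liu, \emph{On the Smoluchowski-Kramers approximation for the hyperbolic $O(N)$ linear sigma model and its mean-field limit}, arXiv:2606.15214.
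\bibitem{DPD} G. Da Prato and A. Debussche, \emph{Strong solutions to the stochastic quantization equations}, Ann. Probab. 31 (2003).
\bibitem{FHI} R. Fukuizumi, M. Hoshino and T. Inui, \emph{Non relativistic and ultra relativistic limits in 2d stochastic nonlinear damped Klein-Gordon equation}, Nonlinearity 35 (2022), 2878, and its corrigendum.
\bibitem{GH} M. Gubinelli and M. Hofmanov\'a, \emph{Global solutions to elliptic and parabolic $\Phi^4$ models in Euclidean space}, Comm. Math. Phys. 368 (2019).
\bibitem{GKO} M. Gubinelli, H. Koch and T. Oh, \emph{Renormalization of the two-dimensional stochastic nonlinear wave equations}, Trans. Amer. Math. Soc. 370 (2018).
\bibitem{KC} M. Kobayashi and L. F. Cugliandolo, \emph{Quench dynamics of the three-dimensional $U(1)$ complex field theory: geometric and scaling characterizations of the vortex tangle}, Phys. Rev. E 94 (2016).
\bibitem{LLL} O. E. Lanford, J. L. Lebowitz and E. H. Lieb, \emph{Time evolution of infinite anharmonic systems}, J. Stat. Phys. 16 (1977).
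\bibitem{Ma} T. Matsuda, \emph{Global well-posedness of the two-dimensional stochastic complex Ginzburg-Landau equation with cubic nonlinearity}, arXiv:2003.01569.
\bibitem{MoW} A. Moinat and H. Weber, \emph{Space-time localisation for the dynamic $\Phi^4_3$ model}, Comm. Pure Appl. Math. 73 (2020).
\bibitem{MW} J.-C. Mourrat and H. Weber, \emph{Global well-posedness of the dynamic $\Phi^4$ model in the plane}, Ann. Probab. 45 (2017).
\bibitem{OTWZ} T. Oh, L. Tolomeo, Y. Wang and G. Zheng, \emph{Hyperbolic $P(\Phi)_2$-model on the plane}, arXiv:2211.03735.
\bibitem{RZ} T. Robert and Y. Zine, \emph{Stochastic complex Ginzburg-Landau equation on compact surfaces}, arXiv:2502.21128.
\bibitem{Tr} W. J. Trenberth, \emph{Global well-posedness for the two-dimensional stochastic complex Ginzburg-Landau equation}, arXiv:1911.09246.
\bibitem{Y} L. C. Young, \emph{An inequality of the H\"older type, connected with Stieltjes integration}, Acta Math. 67 (1936).
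\bibitem{Zi} Y. Zine, \emph{Smoluchowski-Kramers approximation for singular stochastic wave equations in two dimensions}, arXiv:2206.08717.
\end{thebibliography}

\end{document}
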